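\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cor}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rtl}{\mathsf{Q}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\uq}{U'_q(\mathfrak{g})}
\newcommand{\smod}{\mbox{-}\mathrm{mod}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\Rren}{R^{\mathrm{ren}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
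\renewcommand{\Im}{\operatorname{Im}}

\title[Heads and socles of tensor products]
{A short proof of the simplicity of heads and socles of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum affine algebra, quiver Hecke algebra, real simple module,
$R$-matrix}
\subjclass[2020]{17B37, 16G99, 81R50}

\begin{document}

\begin{abstract}
Kang, Kashiwara, Kim and Oh showed that the product of a real simple module
and a simple module, over a quantum affine algebra or a symmetric quiver Hecke
algebra, has a simple head and a simple socle. We read off this theorem,
together with the multiplicity one property of the head and the socle, from the
action of certain elements of the algebra. The rationality of $R$-matrices is
not needed.
\end{abstract}

\maketitle

\section*{Introduction}

Berenstein and Zelevinsky predicted that the product of two $q$-commuting
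vectors of the upper global basis is again a basis vector, up to a power of $q$
(\cite{BZ93}). Leclerc showed that this can fail even for the square of a basis
vector, and he proposed that products behave well whenever one of the factors
is free from this defect (\cite{L03}). For a quantum affine algebra $\uq$, the
factors in question are the {\em real} simple modules, that is, those whose
tensor square is simple.

\begin{conjecture}[{\cite[Conjecture 3]{L03}}]
For finite-dimensional simple $\uq$-modules $M$ and $N$ with $M$ real, the head
and the socle of $M\otimes N$ are simple. They are non-isomorphic unless
$M\otimes N$ is itself simple.
\end{conjecture}

Kang, Kashiwara, Kim and Oh proved this conjecture and its counterpart for
quiver Hecke algebras, and they identified the head and the socle with the
images of the renormalized $R$-matrices
(\cite[Theorems 3.2, 3.12, Corollaries 3.9, 3.16]{KKKO15}). The later
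treatments known to us (\cite{KKKO18,LM18,KKOP20,KKOP24}) follow their method.
Besides the formal properties of $R$-matrices, it requires
\begin{enumerate}[{\rm(a)}]
\item a lemma on submodules of triple products (\cite[Lemma 3.1]{KKKO15}, now
called quasi-rigidity), applied in one argument for the socle and in a dual one
for the head;
\item a further argument for the second assertion, which either computes
$\End(M\otimes N)$ (\cite{KKKO15}) or shows that the socle occurs only once by
comparing the degrees or orders of $R$-matrices on subquotients
(\cite{KKKO18,LM18,KKOP20});
\item for quantum affine algebras, the rationality of the $R$-matrix of two
simple modules, which rests on the simplicity of generic tensor products
(\cite[Proposition 9.5]{Kas02}).
\end{enumerate}

\medskip
The aim of this paper is to give a proof without these three steps. We describe
it for $\uq$; the quiver Hecke algebra case is parallel
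(\S\,\ref{sec:qHa}). Let $\rr\colon N\otimes M\to M\otimes N$ be the
renormalized $R$-matrix. For $m\in M$ and a linear form $\xi$ on $M$, consider
the linear map
\[
\theta\colon M\otimes N\to N\otimes M,\qquad
u\otimes v\mapsto \xi(u)\,v\otimes m .
\]
The key point is that
\begin{center}
{\em one element of $\uq$ acts by $\rr\theta$ on $M\otimes N$
and by $\theta\rr$ on $N\otimes M$.}
\end{center}
This element is a matrix coefficient of the $R$-matrix. Applying such elements
to a vector, one sees that each non-zero submodule of $M\otimes N$ contains
$\Im\rr$, and that each vector outside $\Ker\rr$ generates $N\otimes M$. They
annihilate the kernel and the cokernel of $\rr$ but not its image, so that the
image occurs only once. This replaces (a) and (b). All that is left of (a) is
the remark that $v\otimes M$ generates $N\otimes M$ for $v\neq0$. To avoid (c),
we evaluate the formal $R$-matrix at $z=1$ directly, by means of a place of the
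field of Laurent series (\S\,\ref{sec:Raff}). Thus no highest weight theory and
no dual modules appear.

Two ideas are borrowed. The first is the starting point of \cite{KKKO15}: since
$M$ is real, the $R$-matrix of the pair $(M\otimes N,M)$ specializes to
$\id_M\otimes\,\rr$. The second is to produce operators from an $R$-matrix which
specializes to the flip. It comes from the solution of the quantum inverse
scattering problem (\cite{KMT99,MT00}), and Nazarov and Tarasov turned it into
a criterion for the simplicity of Yangian modules (\cite[Lemma 4.10]{NT02}).
For trivial $N$, our argument is theirs. What we add is that the same operators
determine the head and the socle of a product which is not simple, and that a
place suffices to define them.

\section{Quiver Hecke algebras}\label{sec:KLR}

This section fixes the notation and lists the facts from
\cite{KL09,R08} and \cite[\S\,1]{KKK18} which enter the definition of
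renormalized $R$-matrices. No grading is used. The symbol $\circ$ is reserved
for convolution, and maps are composed by juxtaposition. In a product of maps,
the name of a module stands for its identity map.

\subsection{Convolutions}\label{sec:conv}
Fix a field $\cor$, a set $I$, and polynomials $Q_{ij}\in\cor[u,v]$
$(i,j\in I)$ with $Q_{ii}=0$ and $Q_{ij}(u,v)=Q_{ji}(v,u)$. Put
$\rtl^+=\bigoplus_{i\in I}\Z_{\ge0}\alpha_i$. For $\beta\in\rtl^+$ of height
$n$, the {\em quiver Hecke algebra} $R(\beta)$ has generators $x_1,\dots,x_n$,
$\tau_1,\dots,\tau_{n-1}$ and $e(\nu)$, where $\nu\in I^n$ and
$\sum_k\alpha_{\nu_k}=\beta$. The $e(\nu)$ are orthogonal idempotents with sum
$1$, the $x_k$ commute with them and with each other, and
\begin{align*}
&\tau_ke(\nu)=e(s_k\nu)\tau_k,\qquad \tau_k\tau_l=\tau_l\tau_k\quad(|k-l|>1),\\
&\tau_k^2e(\nu)=Q(x_k,x_{k+1})e(\nu),\\
&(\tau_kx_l-x_{s_k(l)}\tau_k)e(\nu)
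 =\delta_{\nu_k,\nu_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\nu),\\
&(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)\\
&\hspace{12ex}=\delta_{\nu_k,\nu_{k+2}}
 \frac{Q(x_k,x_{k+1})-Q(x_{k+2},x_{k+1})}{x_k-x_{k+2}}\,e(\nu),
\end{align*}
where $s_k=(k,k+1)$ and $Q=Q_{\nu_k,\nu_{k+1}}$. The objects of $R(\beta)\smod$
are the finite-dimensional modules on which all the $x_k$ are nilpotent.

Let $\beta$ and $\gamma$ have heights $p$ and $n$. For an $R(\beta)$-module $M$
and an $R(\gamma)$-module $Z$, of any dimension, the {\em convolution}
$M\circ Z$ is the $R(\beta+\gamma)$-module induced from the
$R(\beta)\otimes R(\gamma)$-module $M\otimes Z$. This product is associative,
with unit $R(0)=\cor$. Let $\sym_{p,n}\subset\sym_{p+n}$ be the set of
permutations which increase on the first $p$ and on the last $n$ letters. The
reduced expressions of $w\in\sym_{p,n}$ differ only by commutations, so they
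all give the same product $\tau_w$ of the $\tau_k$. By the PBW theorem, each
$x\in M\circ Z$ has a unique expression
\begin{equation}\label{eq:PBW}
x=\sum_{w\in\sym_{p,n}}\tau_w\,x^{w}\qquad\text{with }x^{w}\in M\otimes Z.
\end{equation}
For $w\in\sym_{p,n}$ and a linear form $\xi$ on $M$, we call the linear map
\[
c\colon M\circ Z\to Z,\qquad c(x)=(\xi\otimes Z)(x^{w})
\]
a {\em coordinate}. A non-zero vector has a non-zero coordinate. Since
$\sym_{p,n}\subset\sym_{p,n+1}$, the same pair $(w,\xi)$ defines a coordinate,
still denoted by $c$, for all $Z$ of height at least $n$. For a homomorphism
$f\colon Z\to Z'$ and a vector $t$ of any module $Z''$, the uniqueness in
\eqref{eq:PBW} gives
\begin{equation}\label{eq:coord}
c\bigl((M\circ f)(x)\bigr)=f(c(x)),\qquad c(x\otimes t)=c(x)\otimes t,
\end{equation}
where $x\otimes t\in (M\circ Z)\circ Z''=M\circ(Z\circ Z'')$.

Coordinates $c\colon Z\circ M\to Z$ are defined in the same way, with
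$\sym_{n,p}$ embedded in $\sym_{n+1,p}$ by fixing the first letter. They satisfy
$c\bigl((f\circ M)(x)\bigr)=f(c(x))$ and $c(t\otimes x)=t\otimes c(x)$.

\subsection{$R$-matrices for quiver Hecke algebras}\label{sec:RKLR}
Define the intertwiners $\varphi_k$ by
$\varphi_ke(\nu)=(\tau_k(x_k-x_{k+1})+1)e(\nu)$ if $\nu_k=\nu_{k+1}$, and by
$\varphi_ke(\nu)=\tau_ke(\nu)$ if not. They satisfy the braid relations. For
arbitrary modules $V$ and $W$ of heights $n$ and $p$, there is a homomorphism
\[
R_{V,W}\colon V\circ W\to W\circ V,\qquad
v\otimes u\mapsto\varphi_\sigma(u\otimes v),
\]
where $\sigma$ is the longest element of $\sym_{p,n}$. It is functorial in $V$
and $W$, and
\begin{equation}\label{eq:hex}
\begin{aligned}
R_{V\circ V',W}&=(R_{V,W}\circ V')\,(V\circ R_{V',W}),\\
R_{V,W\circ W'}&=(W\circ R_{V,W'})\,(R_{V,W}\circ W').
\end{aligned}
\end{equation}

Suppose that $R(\beta)$ is {\em symmetric}, which means that
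$Q_{ij}\in\cor[u-v]$ whenever $\alpha_i$ and $\alpha_j$ occur in $\beta$. For a
non-zero $M\in R(\beta)\smod$, let $M_z$ be $\cor[z]\otimes M$ with the action
of each $x_k$ replaced by $x_k+z$. By \eqref{eq:PBW}, a convolution with $M_z$
is a free $\cor[z]$-module, and modulo $z$ it is the convolution with $M$.

For a non-zero $N\in R(\gamma)\smod$, the maps $R_{N,M_z}$ and $R_{M_z,N}$ are
non-zero: the component at the longest $w$ in \eqref{eq:PBW} is a polynomial in
$z$ whose leading coefficient is the flip, up to sign. Write
\[
R_{N,M_z}=z^{s(N)}\Rren_{N,M_z}\quad\text{with $s(N)$ as large as possible.}
\]
The {\em renormalized $R$-matrix} $\rr_{N,M}\colon N\circ M\to M\circ N$ is the
non-zero homomorphism $\Rren_{N,M_z}|_{z=0}$. Likewise $R_{M_z,N}$ yields
$\rr_{M,N}\colon M\circ N\to N\circ M$. For $N=M$ the two definitions agree up
to sign, because the automorphism $x_k\mapsto x_k-z$ of
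$\cor[z]\otimes R(2\beta)$ fixes the intertwiners and so turns $R_{M_z,M}$ into
$R_{M,M_{-z}}$.

\section{Quantum affine algebras}\label{sec:quantum}

Here the base field $\cor$ is the algebraic closure of $\mathbb{C}(q)$ in
$\bigcup_{n>0}\mathbb{C}((q^{1/n}))$. Our conventions are those of
\cite[\S\,2]{KKKO15}, and only the properties listed below are used.

\subsection{Integrable modules}
The quantum affine algebra $\uq$ is a Hopf algebra with generators $e_i$, $f_i$,
$K_i^{\pm1}$ $(i\in I)$ and a bijective antipode $S$. Its finite-dimensional
integrable modules form a category $\uq\smod$ which is stable under submodules,
direct sums and tensor products. For such a module $W$, let $W_z$ be
$\cor[z^{\pm1}]\otimes W$ with the actions of $e_0$ and $f_0$ multiplied by $z$
and $z^{-1}$.

For $a\in\uq$ and vectors $v$, $m$ of two modules, the antipode axiom gives
\begin{equation}\label{eq:antipode}
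\begin{aligned}
av\otimes m&=\sum a_{(1)}\bigl(v\otimes S(a_{(2)})m\bigr),\\
m\otimes av&=\sum a_{(2)}\bigl(S^{-1}(a_{(1)})m\otimes v\bigr).
\end{aligned}
\end{equation}

\subsection{$R$-matrices}\label{sec:Raff}
Put $\K=\cor((z))$. For $V,W\in\uq\smod$, the universal $R$-matrix converges
$z$-adically to an invertible element
\[
R_{V,W}\in\K\otimes\Hom_\cor(V\otimes W,\,W\otimes V)
\]
which intertwines the actions of $\uq$ on $V\otimes W_z$ and $W_z\otimes V$. It
is functorial in $V$ and $W$, and it satisfies \eqref{eq:hex} with $\otimes$ in
place of $\circ$ (\cite{D87}; see \cite[Appendix A]{AK97},
\cite[\S\,8]{Kas02}).

To specialize it, we use Chevalley's extension theorem
(\cite[Theorem 5.21]{AM69}): {\em a homomorphism from a subring of a field to an
algebraically closed field extends to a valuation ring of the former field.}
Thus the evaluation $\cor[z^{\pm1}]\to\cor$ at $z=1$ extends to a
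$\cor$-algebra homomorphism
\[
\pi\colon\cO\to\cor
\]
on a valuation ring $\cO$ of $\K$. We fix $\pi$ and apply it to matrices entry
by entry, all bases being taken over $\cor$.

For non-zero $V$ and $W$, let $g_{V,W}\in\K^\times$ be an entry of $R_{V,W}$ of
least valuation with respect to $\cO$. Then $\Rren_{V,W}=g_{V,W}^{-1}R_{V,W}$
has entries in $\cO$, one of which is $1$. Hence
\[
\rr_{V,W}=\pi(\Rren_{V,W})\colon V\otimes W\to W\otimes V
\]
is non-zero. It is $\uq$-linear, as one sees by applying $\pi$ to the
intertwining relation. We call it the {\em renormalized $R$-matrix}.

This agrees with the usual definition whenever the latter applies. Indeed, one
usually writes $R_{V,W}=hR'$, where $h\in\K^\times$ and $R'$ is a matrix over
$\cor[z^{\pm1}]$ with $R'|_{z=1}\ne0$, and one takes $R'|_{z=1}$. In that
situation $R'=h'\Rren_{V,W}$ for an entry $h'$ of $R'$, so that
$R'|_{z=1}=h'(1)\,\rr_{V,W}$.

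\section{Simple heads and socles of tensor products}

In both cases the theorem is an instance of the following observation.

\begin{lemma}\label{lem:main}
Let $A$ be a $\cor$-algebra and $\rr\colon Y\to X$ a non-zero homomorphism of
finite-dimensional $A$-modules. Let $\Theta$ be a set of $\cor$-linear maps
$X\to Y$ such that
\begin{enumerate}[{\rm(a)}]
\item for each non-zero $x\in X$, the vectors $\theta(x)$ $(\theta\in\Theta)$
generate $Y$,
\item for each $\theta\in\Theta$, some $a_\theta\in A$ acts by $\rr\theta$ on
$X$ and by $\theta\rr$ on $Y$.
\end{enumerate}
Then $H=\Im\rr$ is simple, it is the socle of $X$ and the head of $Y$, and it
occurs exactly once as a composition factor in each of them.
\end{lemma}

\begin{proof}
If $x\ne0$, the vectors $a_\theta x=\rr\theta(x)$ generate $H$. So $H$ lies in
every non-zero submodule of $X$. If $\rr(y)\ne0$, the vectors
$a_\theta y=\theta(\rr(y))$ generate $Y$. So $\Ker\rr$ contains every proper
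submodule of $Y$. Finally, all the $a_\theta$ annihilate $X/H$ and $\Ker\rr$,
whereas by the first sentence they do not all annihilate $H$. So $H$ is a
subquotient of neither.
\end{proof}

\subsection{Quiver Hecke algebra case}\label{sec:qHa}

\begin{theorem}\label{th:KLR}
Let $R(\beta)$ be symmetric, and let $M$ be a non-zero module in
$R(\beta)\smod$ such that $\rr_{M,M}$ is a scalar. Let $N$ be a simple module in
$R(\gamma)\smod$, where $\gamma\in\rtl^+$ is arbitrary.
\begin{enumerate}[{\rm(i)}]
\item $\Im\rr_{N,M}$ is simple. It is the socle of $M\circ N$ and the head of
$N\circ M$, and it occurs once in each.
\item $\Im\rr_{M,N}$ is simple. It is the socle of $N\circ M$ and the head of
$M\circ N$, and it occurs once in each.
\end{enumerate}
Moreover, $M$ and $M\circ M$ are simple.
\end{theorem}

\begin{proof}
Put $A=R(\beta+\gamma)$, $X=M\circ N$, $Y=N\circ M$ and $\rr=\rr_{N,M}$. Write
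$\rr_{M,M}=\kappa\id$ with $\kappa\in\cor^\times$. We apply
Lemma~\ref{lem:main} to the maps
\[
\theta(x)=c(x)\otimes m,
\]
where $c\colon M\circ N\to N$ is a coordinate and $m\in M$.

If $x\ne0$, some coordinate $v=c(x)$ is non-zero and hence generates $N$. Then
$v\otimes M$ generates $Y$, which is condition (a).

For condition (b), extend $c$ to $\cor[z]$-linear maps
$M_z\circ Z\to\cor[z]\otimes Z$. Regard $A$ as a left module over itself and set
\[
\alpha=c\bigl(R_{A,M_z}(1\otimes m)\bigr)\in\cor[z]\otimes A .
\]
For a vector $t$ of an $A$-module $Z$, the functoriality of $R$ and $c$ with
respect to the homomorphism $A\to Z$, $a\mapsto at$, gives
\[
\alpha t=c\bigl(R_{Z,M_z}(t\otimes m)\bigr).
\]
Put $s=s(M)+s(N)$. By \eqref{eq:hex},
\begin{align*}
R_{X,M_z}&=z^s\,(\Rren_{M,M_z}\circ N)\,(M\circ\Rren_{N,M_z}),\\
R_{Y,M_z}&=z^s\,(\Rren_{N,M_z}\circ M)\,(N\circ\Rren_{M,M_z}).
\end{align*}
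After division by $z^s$, these maps specialize at $z=0$ to
$\kappa\,(M\circ\rr)$ and $\kappa\,(\rr\circ M)$. Let $a_\theta\in A$ be the
coefficient of $z^s$ in $\kappa^{-1}\alpha$. For $x\in X$ and $y\in Y$, we obtain
from \eqref{eq:coord}
\begin{equation}\label{eq:key}
\begin{aligned}
a_\theta x&=c\bigl((M\circ\rr)(x\otimes m)\bigr)
 =\rr\bigl(c(x)\otimes m\bigr)=\rr\theta(x),\\
a_\theta y&=c\bigl(\rr(y)\otimes m\bigr)
 =c(\rr(y))\otimes m=\theta\rr(y).
\end{aligned}
\end{equation}
This proves (i).

Each fact we have used is stated in \S\,\ref{sec:KLR} for both orders of the
factors. Reversing all the products, so that $\theta(x)=m\otimes c(x)$ and
$\alpha=c\bigl(R_{M_z,A}(m\otimes1)\bigr)$, we get (ii). The last assertion is
(i) for $N=\cor$ and then for $N=M$, since $\rr_{N,M}$ is a non-zero scalar in
these two cases.
\end{proof}

\begin{remark}\label{rem:Schur}
The hypothesis on $\rr_{M,M}$ is the one made in \cite[Theorem 3.2]{KKKO15}. It
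holds whenever $M$ is {\em real}, i.e., $M\circ M$ is simple, by the standard
fact that $\End(L)=\cor$ for simple $L\in R(\gamma)\smod$
(\cite[Corollary 3.19]{KL09}).

As \cite{KL09} treats particular polynomials $Q_{ij}$, we add a proof of this
fact for general ones. It suffices to find an element acting on $L$ with rank
one, since any endomorphism then has an eigenvalue in $\cor$. For $\gamma=0$
this is clear. Otherwise, by Frobenius reciprocity, $L$ is a quotient of some
$Y=N\circ M$, where $N$ is simple and $M=\cor m$ is the one-dimensional module
in $R(\alpha_i)\smod$. Here $\rr_{M,M}=\id$ because $\varphi_1$ fixes
$m\otimes m$. By induction, some element $b$ acts on $N$ with image a line
$\cor v$. Choose $c$, and then $b'$, such that $y\mapsto bb'c(\rr(y))$ is
non-zero. By \eqref{eq:key}, the element $(bb'\otimes1)a_\theta$ maps $Y$ onto
the line through $v\otimes m$. This vector generates $Y$, so its image in $L$
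is non-zero.
\end{remark}

\subsection{Quantum affine algebra case}
By Schur's lemma, the next theorem applies to every real simple module $M$.

\begin{theorem}\label{th:QA}
Let $M$ be a non-zero module in $\uq\smod$ such that $\rr_{M,M}$ is a scalar,
and let $N$ be a simple module in $\uq\smod$. Then the conclusions of
Theorem~\ref{th:KLR} hold with $\otimes$ in place of $\circ$.
\end{theorem}

\begin{proof}
Put $X=M\otimes N$, $Y=N\otimes M$, $\rr=\rr_{N,M}$ and $\rr_{M,M}=\kappa\id$.
The coordinates are now the maps $c=\xi\otimes Z\colon M\otimes Z\to Z$, for
which \eqref{eq:coord} is evident. Take $\theta(x)=c(x)\otimes m$ as before. By
\eqref{eq:antipode}, the subspace $v\otimes M$ generates $Y$ for each non-zero
$v\in N$. This gives condition (a) of Lemma~\ref{lem:main}.

Let $A$ be the image of $\uq$ in $\End_\cor(X\oplus Y)$. As a left module it
embeds in a direct sum of copies of $X\oplus Y$, so it belongs to $\uq\smod$.
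Put $g=g_{M,M}\,g_{N,M}$ and
\[
\alpha=g^{-1}c\bigl(R_{A,M}(1\otimes m)\bigr)\in\K\otimes A .
\]
By functoriality, $\alpha t=c\bigl(g^{-1}R_{Z,M}(t\otimes m)\bigr)$ for
$Z=X,Y$ and $t\in Z$. By \eqref{eq:hex},
\begin{align*}
g^{-1}R_{X,M}&=(\Rren_{M,M}\otimes N)\,(M\otimes\Rren_{N,M}),\\
g^{-1}R_{Y,M}&=(\Rren_{N,M}\otimes M)\,(N\otimes\Rren_{M,M}).
\end{align*}
These matrices have entries in $\cO$, and $\pi$ sends them to
$\kappa\,(M\otimes\rr)$ and $\kappa\,(\rr\otimes M)$. In particular, the matrix
of $\alpha$ on $X\oplus Y$ has entries in $\cO$. The subspace $A$ is defined by
linear equations over $\cor$ and $\pi$ is $\cor$-linear, so that
$a_\theta=\kappa^{-1}\pi(\alpha)$ lies in $A$. Now the computation
\eqref{eq:key} gives condition (b), and (i) follows. The other assertions are
obtained as before, by reversing the products and by taking $N=\cor$ and $N=M$.
\end{proof}

The second half of the conjecture is contained in the multiplicity one
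statement. We record it for the two families at once, writing $*$ for $\circ$ or
$\otimes$.

\begin{corollary}\label{cor:main}
Let $M$ and $N$ be as in Theorem~\ref{th:KLR} or Theorem~\ref{th:QA}. Then
$\End(M*N)=\cor\id$, and the following are equivalent\/{\rm:}
\begin{enumerate}[{\rm(a)}]
\item the head of $M*N$ is isomorphic to its socle,
\item $M*N$ is simple,
\item $M*N\simeq N*M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $H$ be the socle of $X=M*N$, and recall that $H$ does not occur in $X/H$.
Under (a), a simple quotient of $X/H$ would be isomorphic to $H$, so $X=H$.
Under (b), the map $\rr_{N,M}$ is surjective, and hence bijective by dimension.
Condition (c) implies (a) because $H$ is the head of $N*M$.

An endomorphism $f$ of $X$ acts on $H$ by a scalar $\lambda$, by Schur's lemma
or Remark~\ref{rem:Schur}. The image of $f-\lambda$ is a quotient of $X/H$. It
therefore does not contain $H$, and so it is zero.
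\end{proof}

\end{document}
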